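# A parameter-free finite-size law for the crossover of the two-dimensional long-range Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

The threshold $\sigma_*$ between long-range and short-range criticality is still disputed for the two-dimensional Ising model with couplings $K/r^{2+\sigma}$. Recent simulations found a nonzero critical polynomial $R_p$ and an exponent $\eta>1/4$ for $7/4\le\sigma\le2$, and inferred a jump at $\sigma_*=2$. We calculate both effects. They are controlled by one measurable variable, $u_L=KL^{2-\sigma}\langle M^2\rangle$. Conformal perturbation theory on the torus gives $R_p=-\mathcal A(\sigma)u_L+O(u_L^2)$, with an explicit theta-function amplitude. Near $\sigma=7/4$ the effective exponent is $1/4+bu_L$, and we obtain the underlying beta-function coefficient in closed form, $9\pi^4/[4\Gamma(1/4)^4]$. With no adjustable parameter, the leading term accounts for 83–93% of the published finite-size $R_p$ in the disputed range, and reproduces the effective exponents to within 0.02. The same law implies that $R_p$ tends to zero for all $\sigma\ge7/4$, with limit $-4.36\,(7/4-\sigma)$ just below $7/4$. The reported jump is thus explained as a finite-size effect.

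## I. Introduction

Interactions decaying as $1/r^{d+\sigma}$ change the universality class of a phase transition when $\sigma$ lies below a threshold $\sigma_*$. Fisher, Ma and Nickel [1] placed this boundary between long-range (LR) and short-range (SR) behavior at $\sigma_*=2$. Sak [2] replaced it by $\sigma_*=2-\eta_{\rm SR}$, which is $7/4$ for the two-dimensional (2D) Ising model.

Simulations have not agreed. Luijten and Blöte [3] and Horita *et al.* [4] supported Sak's value. Picco [5] found $\eta>1/4$ above $\sigma=7/4$, which Angelini *et al.* [6] attributed to slowly decaying corrections. Xiao, Liu, Fan and Deng [7] then reached $L=8192$ and measured the Fortuin–Kasteleyn (FK) critical polynomial $R_p$, whose SR value is zero. They reported:

| $\sigma$ | 1.75 | 1.875 | 2 |
|---|---|---|---|
| $R_p$ | −0.342(5) | −0.207(9) | −0.065(8) |
| $\eta$ | 0.335(4) | 0.293(3) | 0.273(3) |

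They concluded that the universality class jumps at $\sigma=2$. A later $4-\epsilon$ calculation also argues for that threshold [8].

The closest theoretical work is that of Behan, Rastelli, Rychkov and Zan [9]. They developed perturbation theory around the SR fixed point in the infinite plane, evaluated its leading beta-function coefficient numerically, and predicted logarithmic corrections at $\sigma=7/4$. Their method has been extended to minimal models [10] and to quantum chains [11]. To our knowledge, it has not been used to calculate the torus observables of Ref. [7]. Without their amplitudes, one cannot tell whether corrections to scaling can really produce deviations this large.

In this work we supply those amplitudes for the lattice model that was simulated. Let $M$ be the magnetization per site, and define
$$
u_L=KL^{2-\sigma}\langle M^2\rangle,\qquad 
\eta_{\rm eff}=-\frac{d\ln\langle M^2\rangle}{d\ln L}. \tag{1}
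$$
Our main results are the critical-point relations
$$
R_p=-\mathcal A(\sigma)\,u_L+O(u_L^2), \tag{2}
$$
$$
\eta_{\rm eff}=\frac14+b\,u_L+O\!\left(u_L^2,\,(\sigma-\tfrac74)u_L\right). \tag{3}
$$
The coefficients are given in Eqs. (14) and (17). In particular, $\mathcal A(7/4)=7.13$, $\mathcal A(2)=6.62$ and $b=1.634$. The dependence of $\mathcal A$ on $\sigma$ is exact, and no nonuniversal constant appears.

Equations (2) and (3) are derived by conformal perturbation theory under the scaling hypothesis stated in Sec. III. They are not rigorous lattice theorems. No new simulations are reported; all comparisons evaluate the fits published in Ref. [7].

Section II defines the model and proves two exact finite-volume statements. Section III derives Eqs. (2) and (3) and tests them. Section IV gives the resulting crossover scenario, and Sec. V discusses its scope.

## II. Overview of the model and its exact properties

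Spins $s_i=\pm1$ on an $L\times L$ torus have weight
$$
\exp\Big(\sum_{e=\{i,j\}}K_e\,s_is_j\Big),\qquad K_e=K|x_e|^{-2-\sigma}.
$$
Here $x_e$ is the shortest displacement between $i$ and $j$. In case of a tie, we share the coupling equally among the shortest displacements. Reference [7] sets $K=\beta c(\sigma,L)$, with $c$ chosen so that the couplings at each site sum to $4\beta$. Hence
$$
c(\sigma,L)=\frac{1+O(L^{-\sigma})}{\zeta(1+\sigma/2)\,\beta_D(1+\sigma/2)}, \tag{4}
$$
where $\beta_D$ is Dirichlet's beta function.

**The critical polynomial.** For $v\in\mathbb Z_2^2$, let $Z_v$ be the partition function that is antiperiodic in the directions selected by $v$. A bond changes sign each time its straight segment crosses a selected seam.

In the FK expansion of $Z_v$, a configuration keeps its usual weight if $v\cdot w$ is even for the winding vector $w$ of every open cycle. Otherwise its weight is zero. Let $r$ be the rank, modulo 2, of these winding vectors. For $r=0,1,2$ there are respectively $3,1,0$ admissible nonzero $v$. Therefore
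$$
R_p\equiv P(r=2)-2P(r=0)=1-\frac{Z_{10}+Z_{01}+Z_{11}}{Z_{00}}. \tag{5}
$$
For a graph drawn on the torus without crossings, this is the usual critical polynomial [12], which vanishes at criticality [13]. We adopt Eq. (5) for the LR model, and return to the effect of crossings in Sec. III B.

**The meaning of $u_L$.** Let $R_p^{(\rho)}$ be the value of Eq. (5) after all bonds longer than $\rho L$ are deleted, at fixed $K$. For every $L$, $K>0$, $\sigma>0$ and $\rho>0$,
$$
\big|R_p-R_p^{(\rho)}\big|\le2\rho^{-2-\sigma}u_L. \tag{6}
$$

To prove this, expand each bond factor in powers of $K_e$ and sum over spins:
$$
Z_v=2^{L^2}\sum_{n}(-1)^{v\cdot w(n)}\prod_e\frac{K_e^{n_e}}{n_e!}.
$$
The sum runs over multiplicities $n_e\ge0$ with even degree at every site, and $w(n)$ is the total winding modulo 2. Thus $R_p$ is the mean, under a probability measure on $n$, of a variable equal to $-2$ if $w(n)=0$ and $+2$ otherwise.

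Deleting the set $D$ of long bonds amounts to conditioning on $n_e=0$ for all $e\in D$. This event has probability $p=\langle e^{-X}\rangle$, where $X=\sum_{e\in D}K_es_is_j$. Conditioning changes the mean by at most $4(1-p)\le4\langle X\rangle$. Since $\langle s_is_j\rangle\ge0$,
$$
\langle X\rangle\le K(\rho L)^{-2-\sigma}\,\tfrac12L^4\langle M^2\rangle=\tfrac12\rho^{-2-\sigma}u_L,
$$
which proves Eq. (6).

The exponents of Ref. [7] give $u_L\sim L^{-0.085}$, $L^{-0.168}$ and $L^{-0.273}$ at $\sigma=1.75$, $1.875$ and $2$. Even if these exponents were asymptotic, bonds of macroscopic length would therefore have no effect on the limit of $R_p$. This motivates an expansion in $u_L$.

## III. Results for the 2D long-range Ising model

We use the standard scaling hypothesis of Refs. [2, 9]. Take $1\ll\ell\ll L$. At distances beyond $\ell$, the bonds shorter than $\ell$ are described by the Ising conformal field theory, with a thermal field $t_\ell$ and irrelevant local operators. The longer bonds may be treated perturbatively when their dimensionless strength is small. Section III D tests whether the simulated systems are in this regime.

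Write $s_x=\sqrt A\,\phi(x)$, where $\langle\phi(0)\phi(x)\rangle=|x|^{-1/4}$ in the plane and $A$ is nonuniversal. After rescaling to the unit torus, the long bonds contribute the weight $e^V$, with
$$
V=\frac{\lambda_L}{2}\int d^2y\int_{z\in\square,\ |z|>\ell/L}d^2z\;
\frac{\phi(y)\phi(y+z)}{|z|^{2+\sigma}},
\qquad \lambda_L=KAL^{7/4-\sigma}. \tag{7}
$$
The square $\square=[-\frac12,\frac12]^2$ implements the shortest-displacement convention.

We need the known torus correlators. The Ising partition function is a sum over four fermionic spin structures, $Z_{00}=\sum_{\nu=1}^4\mathcal Z_\nu$, where $\nu=1$ is doubly periodic. Let square brackets denote an unnormalized insertion. At criticality $\mathcal Z_1=0$, and [14]
$$
F_\nu(z)\equiv\frac{\mathcal Z_\nu[\phi(0)\phi(z)]}{Z_{00}}
=\frac{|\theta_\nu(z/2)|}{\Theta}\left|\frac{\theta_1'(0)}{\theta_1(z)}\right|^{1/4},
\qquad \Theta=\sum_{\nu=2}^4\theta_\nu(0). \tag{8}
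$$
The theta functions have modulus $\tau=i$, and the zeros of $\theta_1$ are $\mathbb Z+i\mathbb Z$. Convergence of the nearest-neighbor torus correlations is proved in Ref. [15]. We also use the constant [16]
$$
W_2=\int_\square d^2z\sum_{\nu=1}^4F_\nu(z)=1.5524\ldots \tag{9}
$$

### A. Critical points

Each nonzero twist $v$ reverses the sign of $\mathcal Z_1$ and of exactly one other $\mathcal Z_\nu$, a different one for each twist. Consequently
$$
Z_{00}-Z_{10}-Z_{01}-Z_{11}=4\mathcal Z_1. \tag{10}
$$
The identity also holds with the insertion $s_0s_x$, provided the insertion carries the seam signs of the segment from $0$ to $x$. Indeed, this insertion is a product of nearest-neighbor bond variables along a path, so it only changes edge weights of the square lattice. A long bond carries exactly these seam signs.

The unperturbed numerator of $R_p$ vanishes, so the variation of the denominator $Z_{00}$ does not enter at first order. Equations (5), (7), (8) and (10) give
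$$
R_p=c_t\,t_\ell L+2\lambda_L\int_{\square,\ |z|>\ell/L}\frac{F_1(z)}{|z|^{2+\sigma}}\,d^2z+\cdots, \tag{11}
$$
where $c_t\ne0$ is the linear response to the thermal field.

Appendix A shows that
$$
F_1(z)=\frac\kappa2|z|^{3/4}e^{h(z)},\qquad h(z)=O(|z|^4),\qquad
\kappa=\frac{\theta_1'(0)}\Theta=0.97773. \tag{12}
$$
Put $a=\sigma-3/4$. The lower endpoint of the integral in Eq. (11) contributes
$$
\frac{2\pi\kappa}{a}\,\lambda_L\Big(\frac L\ell\Big)^a=\frac{2\pi\kappa}{a}\,KA\,\ell^{-a}\,L .
$$
This term is proportional to $L$. It comes from the energy operator in the product $\phi\times\phi$, and it combines with $t_\ell$ into the full thermal scaling field $t$. The stress-tensor terms in that product cancel by square symmetry.

The bulk critical point is $t=0$. There the integral in Eq. (11) is replaced by its finite part, meaning that the power divergence is dropped. The remainder scales as $L^{7/4-\sigma}$, so it cannot be absorbed into a shift of the critical temperature.

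### B. Dimensionless quantities

The finite part of $\int_\square|z|^{-2-a}d^2z$ is minus the convergent integral over the exterior of the square. At criticality, therefore,
$$
R_p=-\kappa\lambda_L\left[\frac{2^{a+3}}a\int_0^{\pi/4}\cos^a\!\varphi\,d\varphi-E(\sigma)\right]+O(\lambda_L^2), \tag{13}
$$
where $E(\sigma)=\int_\square|z|^{-2-a}(e^{h(z)}-1)\,d^2z$.

It remains to eliminate $A$. By Eq. (9), $\langle M^2\rangle=W_2AL^{-1/4}[1+O(\lambda_L)]$, and so
$$
u_L=W_2\lambda_L+O(\lambda_L^2).
$$
Short-distance contributions at higher orders renormalize $t$ and $A$. They do not renormalize $K$, because local counterterms cannot change the nonlocal kernel [2, 9]. Near $\sigma=7/4$, the factor $A$ becomes a slowly varying function $A(L)$. The same factor enters $\lambda_L$ and $\langle M^2\rangle$, so it cancels when $R_p$ is expressed through $u_L$. This gives Eq. (2), with
$$
\boxed{\ \mathcal A(\sigma)=\frac\kappa{W_2}\left[\frac{2^{a+3}}a\int_0^{\pi/4}\cos^a\!\varphi\,d\varphi-E(\sigma)\right],\qquad a=\sigma-\frac34.\ } \tag{14}
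$$

**Table I.** The amplitude of Eq. (14).

| $\sigma$ | first term in brackets | $E(\sigma)$ | $\mathcal A(\sigma)$ |
|---|---|---|---|
| 1.75 | $8\sqrt2=11.314$ | −0.011 | 7.13 |
| 1.875 | 10.831 | −0.012 | 6.83 |
| 2 | 10.500 | −0.013 | 6.62 |
| 2.5 | 10.113 | −0.017 | 6.38 |

The sign has a simple origin. The bulk critical temperature includes the ordering effect of bonds of every length. The torus lacks the bonds that extend outside the square $L\,\square$, so at that temperature it is slightly disordered and $R_p<0$.

Equation (2) omits two kinds of power corrections. Irrelevant local operators contribute $O(L^{-2})$, and the size dependence in Eq. (4) contributes $O(L^{1-\sigma})$. Both are $o(u_L)$ for $7/4\le\sigma<15/4$. Throughout this range, $R_p/u_L$ therefore tends to $-\mathcal A(\sigma)$.

The same expansion shows that the Binder ratio differs from its SR value by $O(u_L)$. Its coefficient involves integrated six-point functions, which we have not evaluated.

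Finally, the geometric estimator of Ref. [7] asks for a single doubly wrapping cluster. It can differ from Eq. (5) when separate clusters wrap in different directions, or when the winding rank drops on reduction modulo 2. At first order, either case requires the added bond to join two macroscopic arms across a third strand that it does not touch. For a short bond this is an eight-arm event, with exponent $143/24$ [17]. The integral over bond lengths converges rapidly, and the difference is $O(u_L)$. The form of Eq. (2) thus holds for both definitions. We have not calculated this additional amplitude and neglect it in the comparison below.

### C. Critical exponents

At $\sigma=7/4$, the renormalization of $A$ is logarithmic. It arises when both spins in $V$ approach an external spin, and it is governed by the four-point function
$$
\mathcal G(z)=\langle\phi(0)\phi(1)\phi(z)\phi(\infty)\rangle
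=\frac{|1+\sqrt{1-z}|+|1-\sqrt{1-z}|}{2|z(1-z)|^{1/4}}.
$$
Let $I$ be the finite part of $\int\mathcal G\,d^2z$. The discarded divergences are those of the identity and energy operators. They are removed by normalizing the measure and by setting $t=0$.

For a pair at separation $x$, integration over its position gives $|x|^{2-1/4}I$. Each external spin is therefore multiplied by
$$
1+\frac\lambda2\,I\int_{\ell<|x|<L}\frac{|x|^{7/4}}{|x|^{15/4}}\,d^2x=1+\pi I\lambda\ln\frac L\ell .
$$
Hence
$$
\frac{d\ln A}{d\ln L}=-2\beta_3\lambda_L+O(\lambda_L^2),\qquad\beta_3=-\pi I. \tag{15}
$$
This is the coefficient introduced in Ref. [9]. Appendix B evaluates it exactly:
$$
\boxed{\ \beta_3=\frac{9\pi^4}{4\,\Gamma(1/4)^4}=1.268404\ldots\ } \tag{16}
$$
The result agrees with the numerical integrations $\beta_3=1.268404$ [9] and $I=-0.4037456(1)$ [11]. We are not aware of an earlier closed form.

Now differentiate $\langle M^2\rangle=W_2A(L)L^{-1/4}[1+O(\lambda_L)]$ with respect to $\ln L$. The last bracket contributes only $O(\lambda_L^2,(\sigma-7/4)\lambda_L)$. Substituting $\lambda_L\simeq u_L/W_2$ gives Eq. (3), with
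$$
b=\frac{9\pi^4}{2\,\Gamma(1/4)^4\,W_2}=1.634. \tag{17}
$$

### D. Comparison with the published data

We use the fits of Ref. [7] only as interpolations within the simulated range of sizes. The susceptibility $\chi=L^2\langle M^2\rangle$ determines $u_L$ and $\eta_{\rm eff}$. Equations (2) and (3) then contain no free parameter. The inputs are listed in Appendix C.

**Table II.** Published fits compared with the leading-order predictions.

| $\sigma$ | $L$ | $u_L$ | $R_p$, Ref. [7] | $-\mathcal Au_L$ | $\eta_{\rm eff}$, Ref. [7] | $\frac14+bu_L$ |
|---|---|---|---|---|---|---|
| 1.75 | 512 | 0.0578 | −0.483 | −0.413 | 0.362 | 0.345 |
| 1.75 | 2048 | 0.0501 | −0.430 | −0.357 | 0.347 | 0.332 |
| 1.875 | 512 | 0.0389 | −0.293 | −0.266 | 0.312 | 0.314 |
| 1.875 | 2048 | 0.0303 | −0.239 | −0.207 | 0.301 | 0.300 |
| 2 | 512 | 0.0239 | −0.170 | −0.158 | 0.283 | 0.289 |
| 2 | 2048 | 0.0162 | −0.122 | −0.107 | 0.277 | 0.277 |
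| 2.5 | 512 | 0.0020 | −0.013 | −0.013 | 0.252 | 0.253 |
| 2.5 | 2048 | 0.0007 | −0.003 | −0.004 | 0.251 | 0.251 |

A single law describes $R_p$ on both sides of $\sigma=2$, while $u_L$ varies by a factor of 80. For $\sigma\le2$, the leading term supplies 83–93% of the measured value.

At $L=512$, the three residuals for $\sigma\le2$ are $-21u_L^2$, $-18u_L^2$ and $-21u_L^2$, as expected of the next order. At $L=2048$ they exceed $20u_L^2$ in magnitude by 0.01 to 0.02. This excess is comparable to two effects that we have left out:

- An error of $2\times10^{-6}$ in $\beta_c$ moves $R_p$ by about 0.015 at $L=2048$.
- The size dependence in Eq. (4) moves $R_p$ by about 0.02 in the first row, and by less in the others.

The comparison therefore cannot exclude offsets of order 0.02. The limits reported in Ref. [7] are 3 to 17 times larger than that.

## IV. Scenario for the crossover

Definition (1) gives $d\ln u_L/d\ln L=2-\sigma-\eta_{\rm eff}$ at fixed $K$. With $\varepsilon=\sigma-7/4$, Eq. (3) becomes
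$$
\frac{du_L}{d\ln L}=-\varepsilon u_L-bu_L^2+\cdots,
\qquad
\frac1{u_L}\simeq\Big(\frac1{u_{L_0}}+\frac b\varepsilon\Big)\Big(\frac L{L_0}\Big)^{\varepsilon}-\frac b\varepsilon. \tag{18}
$$
This is the flow of Ref. [9], written in a variable that simulations measure directly. Combining it with Eq. (2), and using $\mathcal A(7/4)/b=4.36$, gives three regimes.

1. **For $\sigma>7/4$**, $R_p$ tends to zero from below, with an LR contribution proportional to $L^{7/4-\sigma}$, and $\eta=1/4$. The amplitude (14) is analytic at $\sigma=2$.

2. **At $\sigma=7/4$**, the approach is logarithmic:
$$
R_p\sim-\frac{4.36}{\ln L},\qquad\eta_{\rm eff}-\frac14\sim\frac1{\ln L}. \tag{19}
$$

3. **For $\sigma$ slightly below $7/4$**, $u_L$ tends to $(7/4-\sigma)/b$ at leading order. Then $\eta=2-\sigma$, and
$$
\lim_{L\to\infty}R_p=-4.36\,(\tfrac74-\sigma)+O\big((\tfrac74-\sigma)^2\big). \tag{20}
$$

The limiting critical polynomial is thus continuous in $\sigma$, with a kink at $7/4$. Convergence near the kink is extremely slow. At $\sigma=7/4$, Eq. (18) requires $L\approx4\times10^8$ merely to halve the value of $u_L$ at $L=2048$.

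These results also explain the apparent jump. The local decay exponent of $R_p$ is $\omega\simeq\varepsilon+bu_L$. Suppose one fits $R_c+b_1L^{-y_1}$ with a fixed $y_1$. Matching the value and slope at size $L$ gives the spurious limit
$$
R_c=R_p(L)\,\big(1-\omega/y_1\big). \tag{21}
$$
Take our predictions at $L=512$, together with the values $y_1=0.3$, $0.5$ and $0.4$ used in Ref. [7] for $\sigma=1.75$, $1.875$ and $2$. Equation (21) gives $R_c=-0.28$, $-0.17$ and $-0.04$. The corresponding published fits give $-0.326$, $-0.185$ and $-0.058$.

At $\sigma=2.2$ and $2.5$, the true exponents are $0.45$ and $0.75$. These are close to the values assumed in the fits, so the extrapolations return nearly zero. The apparent discontinuity arises where the assumed correction exponent begins to exceed the true one appreciably.

## V. Discussion

We have calculated the leading finite-size behavior of the two observables that provided the main Ising evidence for $\sigma_*=2$. Their signs and magnitudes follow from the SR Ising fixed point, and the simulations of Ref. [7] agree with the calculated amplitudes. Those simulations therefore give quantitative support to $\sigma_*=7/4$.

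A further test needs no larger lattices. Keep only the bonds shorter than $\rho L$, with $\rho\le1/2$, at the critical $K$ of the full model. Replacing the square by a disk in Eq. (11) gives
$$
R_p^{(\rho)}=-\frac{2\pi\kappa}{(\sigma-3/4)\,W_2}\,\rho^{3/4-\sigma}\,[1+O(\rho^8)]\,u_L+O(u_L^2). \tag{22}
$$
At $\sigma=2$, halving $\rho$ should thus multiply $R_p$ by nearly $2^{5/4}$, as long as $|R_p|$ remains small. If $R_p$ instead had a nonzero limit with $\eta>0$, the exact bound (6) would force this ratio to tend to one.

Our conclusions concern the Ising model. We have not treated the XY, Heisenberg and percolation models also discussed in Ref. [7]. The coefficient of $u_L^2$, the crossing amplitude of Sec. III B, and a rigorous justification of the scaling hypothesis for pure power-law couplings remain open.

## Appendix A: The torus integral

For $\tau=i$ and $|z|<1$, the Weierstrass product gives
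$$
\theta_1(z)=\theta_1'(0)\,z\exp\Big(-\frac\pi2z^2-\sum_{n\ge1}\frac{G_{4n}}{4n}z^{4n}\Big),
\qquad G_{k}=\sum_{\xi\in(\mathbb Z+i\mathbb Z)\setminus\{0\}}\xi^{-k}.
$$
The quadratic terms cancel in $|\theta_1(z/2)|/|\theta_1(z)|^{1/4}$. This yields Eq. (12), with
$$
h(z)=\sum_{n\ge1}\frac{G_{4n}}{4n}\Big(\frac14-\frac1{16^n}\Big)\operatorname{Re}z^{4n}
=0.14771\operatorname{Re}z^4+0.13092\operatorname{Re}z^8+\cdots .
$$
We used $G_4=\Gamma(1/4)^8/(960\pi^2)$ and $G_8=3G_4^2/7$. The series converges uniformly on $\square$, where $|z|^4\le1/4$. Its angular average vanishes, which gives the error $O(\rho^8)$ in Eq. (22).

The value of $\kappa$ follows from
$$
\theta_3(0)=\frac{\pi^{1/4}}{\Gamma(3/4)},\qquad
\theta_2(0)=\theta_4(0)=2^{-1/4}\theta_3(0),\qquad
\theta_1'(0)=\pi\,\theta_2(0)\theta_3(0)\theta_4(0).
$$

To evaluate $E$, expand $e^h-1$ and integrate each term with
$$
\int_\square|z|^{m-2-a}\cos(4n\varphi)\,d^2z=\frac{8}{m-a}\int_0^{\pi/4}\frac{\cos4n\varphi}{(2\cos\varphi)^{m-a}}\,d\varphi .
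$$
At $\sigma=7/4$, the terms of degree four give $-0.0121$ and those of degree eight give $+0.0008$. Higher degrees do not affect the quoted digits of $\mathcal A$.

## Appendix B: The beta-function integral

Set $z=\sin^2\vartheta$, with $0<\operatorname{Re}\vartheta<\pi/2$ and $y=\operatorname{Im}\vartheta$. This strip covers the plane once, up to a set of zero area. Since $|1+\cos\vartheta|+|1-\cos\vartheta|=2\cosh y$,
$$
\mathcal G=\frac{\sqrt2\,\cosh y}{|\sin2\vartheta|^{1/2}},\qquad d^2z=|\sin2\vartheta|^2\,d^2\vartheta .
$$
Next set $w=e^{4i\vartheta}$, which also covers the plane once. We have
$$
|w|=e^{-4y},\qquad|\sin2\vartheta|=\frac{|1-w|}{2|w|^{1/2}},\qquad d^2\vartheta=\frac{d^2w}{16|w|^2},
$$
and therefore
$$
\mathcal G\,d^2z=\frac1{64}\,|1-w|^{3/2}\big(|w|^{-5/2}+|w|^{-3}\big)\,d^2w .
$$
The map $w\mapsto1/w$ exchanges the two terms, so their finite parts are equal.

The change of variables preserves the finite part. The cutoff $e^{-4Y}<|w|<e^{4Y}$ corresponds to an ellipse centered at $z=1/2$, with semiaxes $\Lambda\pm1/(16\Lambda)$, where $\Lambda=e^{2Y}/4$. Its area differs from $\pi\Lambda^2$ by $O(\Lambda^{-2})$. Its symmetric difference with the concentric disk of radius $\Lambda$ has bounded area, and there $\mathcal G=1+O(1/\Lambda)$. The two cutoffs thus give integrals that differ by $o(1)$.

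We now use the complex beta integral [18],
$$
\int d^2w\,|w|^{2p-2}|1-w|^{2q-2}=\pi\,\gamma(p)\,\gamma(q)\,\gamma(1-p-q),
\qquad\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)}.
$$
Away from its poles, the analytic continuation equals the finite part with circular cutoffs. In our case $p=-1/4$ and $q=7/4$, and
$$
\gamma(-\tfrac14)\,\gamma(\tfrac74)=9\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2},\qquad\gamma(-\tfrac12)=-4 .
$$
Using $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$, we obtain
$$
I=-\frac{36\pi}{32}\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}=-\frac{9\pi^3}{4\,\Gamma(1/4)^4}=-0.4037456\ldots,
$$
which is Eq. (16).

## Appendix C: Inputs for the comparison

For each $\sigma$ we take the first listed fit in Tables A1 and B1 of Ref. [7]. The coupling $K$ follows from the published $\beta_c$ and the $L\to\infty$ limit of Eq. (4).

| $\sigma$ | $\beta_c$ | $K$ | $R_p(L)$ | $\langle M^2\rangle$ |
|---|---|---|---|---|
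| 1.75 | 0.329136 | 0.2043 | $-0.326-1.02L^{-0.3}$ | $L^{-0.335}(0.459+0.811L^{-0.577})$ |
| 1.875 | 0.336985 | 0.2167 | $-0.185-2.44L^{-0.5}$ | $L^{-0.293}(0.497+0.734L^{-0.62})$ |
| 2 | 0.344439 | 0.2286 | $-0.058-1.36L^{-0.4}$ | $L^{-0.274}(0.571+0.8L^{-0.76})$ |
| 2.5 | 0.369446 | 0.2708 | $0.004-0.72L^{-0.6}$ | $L^{-0.2501}(0.790+0.308L^{-0.84})$ |

The alternative $R_p$ fits with the same minimum size change the entries of Table II by at most 0.002 at $L=512$ and 0.006 at $L=2048$.
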